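# Two-Sample Mendelian Randomization under Population Heterogeneity without Exposure Data in the Outcome Population

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-sample Mendelian randomization combines an exposure association study from one cohort with an outcome association study from another. It is biased when genetic effects differ between the two populations, and existing corrections need further data, such as a third study of the exposure in the outcome population. We show that the two original studies suffice when the genetic effects are exchangeable across the populations, with no parametric model for their joint law. Under independent pleiotropy of unknown distribution, we give a necessary and sufficient condition for identification. It holds for all bounded or sparse effects that are positively correlated across populations. We construct confidence sets that are valid in finite samples, and we determine the minimax rate with weak instruments. We then allow correlated pleiotropy from any finite number of heritable confounders, so that no instrument need be valid. For bounded effects, the magnitude of a nonzero causal effect is identified under all such confounding if and only if the pair of effects in the two populations is not a linear mixture of finitely many independent variables. It is then estimable at the parametric rate. Homogeneous populations fail this condition, so heterogeneity can identify a causal effect that would be unidentified without it.

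## 1 Introduction

Mendelian randomization (MR) uses single-nucleotide polymorphisms (SNPs) as instrumental variables (IVs) for the effect of an exposure on an outcome. Its most common form needs only two genome-wide association studies (GWAS). A treatment GWAS estimates the SNP–exposure associations $\gamma_j^{\mathrm{Tr}}$, and an outcome GWAS estimates the SNP–outcome associations $\Gamma_j^{\mathrm{Ou}}$. The attraction of this design is that the exposure need not be measured in the outcome cohort.

For a valid instrument, $\Gamma_j^{\mathrm{Ou}}=\beta_0\gamma_j^{\mathrm{Ou}}$, where $\beta_0$ is the causal effect and $\gamma_j^{\mathrm{Ou}}$ is the SNP–exposure association in the outcome population. Standard methods substitute $\gamma_j^{\mathrm{Tr}}$ for $\gamma_j^{\mathrm{Ou}}$. The two differ when the populations differ in allele frequencies, linkage disequilibrium or environment. Li and Morrison (2025) found that the resulting estimates are typically attenuated, even within a continental ancestry group.

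Tang, He and Yang (2026) remove this bias with their MR-Wald estimator, which uses $\widehat\gamma_j^{\mathrm{Tr}}$ as an instrument in the regression of $\widehat\Gamma_j^{\mathrm{Ou}}$ on $\widehat\gamma_j^{\mathrm{Ou}}$. It allows very general heterogeneity. However, it requires a third GWAS, of the exposure in the outcome population, and this is the study that the two-sample design was meant to avoid. They ask whether other data could replace that study. They also leave open correlated pleiotropy, in which the direct effect of a SNP on the outcome depends on its effect on the exposure.

We address both problems using only the two original GWAS. Some restriction is unavoidable, because rescaling $\gamma^{\mathrm{Ou}}$ and inversely rescaling $\beta_0$ leaves the data unchanged. We replace equality of the effects in the two populations by *exchangeability*: they may differ at every SNP, but their joint law is unchanged when the populations are swapped. We obtain three groups of results.

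(i) We characterize identification under independent pleiotropy, and show that it holds for all bounded or sparse, positively correlated effects (Theorem 1).

(ii) We give confidence sets that are valid for any number of SNPs and any instrument strength (Theorem 2). We also find the minimax rate with weak instruments, which quantifies the cost of lacking the third GWAS (Theorem 3).

(iii) We characterize identification under any finite number of heritable confounders, and give an estimator that converges at the parametric rate (Theorem 4). No majority or plurality of valid instruments is required.

### 1.1 Prior works and our contribution

Methods for weak instruments and pleiotropy in summary data assume $\gamma_j^{\mathrm{Tr}}=\gamma_j^{\mathrm{Ou}}$ (Bowden et al., 2015; Zhao et al., 2020; Ye et al., 2021). Zhao et al. (2019) and Kasenally et al. (2026) allow the distribution of the instruments to differ between samples, but keep a common first-stage relation. Tang et al. (2026) and Wang et al. (2026) let that relation differ, and use exposure measurements from the target population.

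Under homogeneity, our model is the linear errors-in-variables model. Reiersøl (1950) proved that its slope is identified when the latent regressor is not normal, and Geary (1942) estimated the slope by ratios of cumulants. The closed-form estimator in Section 3 is one of Geary's ratios. Fourth-order moments have been used in MR by O'Connor and Price (2018) and by Mo and Zhao (2026). In all these works the same latent variables enter both observed coordinates. Here the coordinates contain two different latent variables, related only by exchangeability.

With heritable confounders, Morrison et al. (2020) assume that confounding affects a minority of the instruments, and Darrous et al. (2021) fit a parametric model with one confounder. In linear non-Gaussian models, the causal slope and the confounders' slopes are identified only as an unordered set (Hoyer et al., 2008; Nath and Yuan, 2026). Theorem 4 determines exactly when heterogeneity removes this ambiguity. Heterogeneity has served as a source of identification before (Lewbel, 2012; Spiller et al., 2019; Zou et al., 2026), in designs that observe the exposure and the outcome in the same population.

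Our proofs borrow two devices. Removing independent sources by directional differentiation comes from the proof of the Darmois–Skitovich theorem (Kagan et al., 1973). Searching for a polynomial that annihilates the cumulants is Prony's method, used for latent slopes by Nath and Yuan (2026). To our knowledge, the exchangeability argument and the characterization in Lemma 1 are new.

### 1.2 Organization

Section 2 introduces the model. Section 3 treats identification, confidence sets and minimax estimation. Section 4 treats pleiotropy that depends on the instruments. Section 5 gives examples, and Section 6 discusses limitations. The proofs are in the supporting materials.

## 2 Preliminary

### 2.1 Notation

Superscripts Tr and Ou refer to the treatment and outcome populations. For a random pair $(A,B)$, let $\phi$ be its characteristic function. Let $\kappa_{kl}$ be its joint cumulant with $k$ copies of $A$ and $l$ copies of $B$. The characteristic function of a scalar $A$ is $\phi_A$. The symbol $\overset d=$ denotes equality in law, and $C$ denotes a constant that may change from line to line.

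### 2.2 MR with summary statistics

We observe $X_j=\widehat\gamma_j^{\mathrm{Tr}}$ and $Y_j=\widehat\Gamma_j^{\mathrm{Ou}}$ for $p$ SNPs, and nothing else. We treat the SNP effects as random and usually omit the index $j$.

- **A1. (IV model)** $\Gamma^{\mathrm{Ou}}=\beta_0\gamma^{\mathrm{Ou}}+\alpha$, where $\alpha$ is the pleiotropic effect.
- **A2. (Observed summary statistics)** $X=\gamma^{\mathrm{Tr}}+\xi$ and $Y=\Gamma^{\mathrm{Ou}}+\zeta$, where $\xi$ and $\zeta$ are sampling errors. All SNP-level variables are independent and identically distributed across SNPs.

Independence is the usual approximation after pruning. Normal errors with known unequal variances can be given a common variance by adding independent noise.

### 2.3 Heterogeneity model

- **A3. (Exchangeable heterogeneity)** $\gamma^{\mathrm{Tr}}=A+\delta^{\mathrm{Tr}}$ and $\gamma^{\mathrm{Ou}}=B+\delta^{\mathrm{Ou}}$, where $(A,B)\overset d=(B,A)$ and $\mathbb Ee^{\lambda|A|}<\infty$ for some $\lambda>0$.

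Put $U=\delta^{\mathrm{Tr}}+\xi$ and $V=\beta_0\delta^{\mathrm{Ou}}+\alpha+\zeta$. Then
$$X=A+U,\qquad Y=\beta_0B+V. \tag{1}$$

- **A4. (Dependency)** $(A,B)$, $U$ and $V$ are mutually independent.

The laws of $U$ and $V$ are unknown and need have no moments. Thus A4 covers balanced and directional pleiotropy, as well as independent population-specific effects with different laws in the two populations. A *representation* is any choice of causal effect and latent variables that satisfies the assumptions in force and gives the observed law of $(X,Y)$.

Homogeneity is the special case $A=B$ and $\delta^{\mathrm{Tr}}=\delta^{\mathrm{Ou}}=0$. More generally, A3 holds when the two effects are conditionally independent and identically distributed given an ancestral state. It also holds when the state of a locus evolves as a stationary reversible Markov process, whatever the lengths of the two branches. This is the pulley principle of Felsenstein (1981).

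Condition A3 also fixes the scale. If instead $(A,B/\theta)$ is exchangeable, our results hold for $\theta\beta_0$, and no method based on the two GWAS can separate $\theta$ from $\beta_0$. Fixing the scale alone is not enough, even if the whole marginal law is fixed.

**Proposition 1.** *Replace exchangeability in A3 by $A\overset d=B$. For any $\beta,\beta'>0$, some law of $(X,Y)$ has representations with causal effects $\beta$ and $\beta'$, both with bounded and positively correlated $(A,B)$.*

## 3 Mendelian randomization with heterogeneous data

Let $\psi$ be the characteristic function of $(X,Y)$. Dividing by its marginals removes $U$ and $V$. Near the origin,
$$\log\frac{\psi(s,t)}{\psi(s,0)\psi(0,t)}=\sum_{k,l\ge1}c_{kl}\frac{(is)^k(it)^l}{k!\,l!},\qquad c_{kl}=\kappa_{kl}\beta_0^l. \tag{2}$$
The coefficient $c_{11}$, on which the usual estimators rely, mixes the causal effect with the unknown cross-population covariance. Exchangeability gives $\kappa_{kl}=\kappa_{lk}$, so the heterogeneity cancels from the ratio $c_{kl}/c_{lk}$. In particular, $c_{13}=\beta_0^2c_{31}$. With $\widehat c_{kl}$ the sample cumulants of $(X,Y)$, we define
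$$\widehat\beta=\operatorname{sign}(\widehat c_{31})\,\bigl|\widehat c_{13}/\widehat c_{31}\bigr|^{1/2}. \tag{3}$$

The symmetry also has a form that involves no moments. Take three different SNPs and set
$$W(b)=(bX_1+Y_2,\;Y_1+bX_3).$$
At the true effect,
$$W(\beta_0)=\beta_0(A_1,B_1)+\bigl(\beta_0B_2+\beta_0U_1+V_2,\;\beta_0A_3+\beta_0U_3+V_1\bigr). \tag{4}$$
The second term has independent and identically distributed coordinates, and is independent of the first. Hence $W(\beta_0)$ is exchangeable, which can be tested by randomly swapping its coordinates.

Split the SNPs into $m=\lfloor p/3\rfloor$ disjoint triples, giving $W_1(b),\dots,W_m(b)$. Let $\overline W_j(b)$ be $W_j(b)$ with its coordinates swapped. In $L^2$ of the standard normal law on $\mathbb R^2$, define
$$h_j(b)(z)=e^{iz\cdot W_j(b)}-e^{iz\cdot\overline W_j(b)},\qquad T(b)=\Bigl\|\frac1m\sum_{j=1}^mh_j(b)\Bigr\|.$$
This is the Gaussian-kernel discrepancy of Gretton et al. (2012), and it has a closed form. Let $q(b)$ be the $0.95$ quantile, given the data, of $\|m^{-1}\sum_j\varepsilon_jh_j(b)\|$, where the $\varepsilon_j$ are independent uniform signs. Our confidence set is
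$$\mathcal C=\{b:T(b)\le q(b)\}.$$

### 3.1 Theoretical guarantees

We use the following conditions.

- **B1. (Relevance)** $\kappa_{11}=\operatorname{Cov}(A,B)>0$.
- **B2. (Nondegeneracy)** $\kappa_{kl}\ne0$ for some $k,l\ge1$ with $k\ne l$.
- **B3. (Moments)** $\kappa_{31}>0$, and $X$ and $Y$ have finite eighth moments.

Condition B1 is the counterpart of the coherence condition of Tang et al. (2026). Condition B2 says that $\phi(s,t)/\{\phi_A(s)\phi_A(t)\}$ is not a function of the product $st$ alone. When $A=B$, it reduces to Reiersøl's condition of non-normality. Condition B3 is needed only for the estimator (3).

**Theorem 1 (Identification).** *Suppose that A1–A4 and B1 hold.*

a. **Sufficiency:** *If B2 holds, every representation satisfying B1 has causal effect $\beta_0$.*

b. **Necessity:** *If B2 fails, then for each $c>0$ there are laws of $U$ and $V$ under which some representation satisfying B1 has causal effect $c\beta_0$.*

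c. **Bounded or sparse effects:** *Condition B2 holds if $A$ is bounded. It also holds if $A$ has no Lebesgue density, for example if $\mathbb P(A=0)>0$.*

Standardized genetic effects are bounded. For such effects, part (c) shows that relevance alone identifies the causal effect in this model.

For $R>1$, write $I_R=\{b:1/R\le|b|\le R\}$.

**Theorem 2 (Finite-sample inference).** *Suppose that A1–A4 hold.*

a. **Coverage:** *$\mathbb P(\beta_0\in\mathcal C)\ge0.95$ for every $p\ge3$.*

b. **Length:** *If B2 holds and $\beta_0\in I_R$, the expected Lebesgue measure of $\mathcal C\cap I_R$ is $O(p^{-1/2})$.*

Coverage requires neither identification nor any instrument strength. The set $\mathcal C$ is uninformative at $b=0$, since $W(0)$ is always exchangeable. The hypothesis $\beta_0=0$ makes $X$ and $Y$ independent, and is tested by permuting the $Y_j$. The set may also contain a neighborhood of $-\beta_0$, which the sign of $c_{11}$ rules out.

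We next turn to weak instruments, in units in which the sampling errors are of order one. For $0<\pi\le1/6$, $0<a\le1$ and $0<b\le1/2$, let $\mathcal P(\pi,a,b)$ consist of the models that satisfy A1–A4, B1 and
$$|A|\le a,\quad\mathbb P(A\ne0)\le\pi,\quad\kappa_{31}\ge\frac{\pi a^4}{16},\quad b\le|\beta_0|\le2b,\quad\mathbb EU^8,\ \mathbb EV^8\le10^3.$$

**Theorem 3 (Estimation).**

a. **Asymptotic normality:** *Under A1–A4 and B3, if $\beta_0\ne0$, then $\sqrt p(\widehat\beta-\beta_0)\overset d\to N(0,v^2)$. With $X$ and $Y$ centered,*
$$v^2=\frac{\operatorname{Var}\{J(Y,X)-\beta_0^2J(X,Y)\}}{4\kappa_{31}^2\beta_0^4},$$
$$J(X,Y)=X^3Y-3\mathbb E(X^2)XY-3\mathbb E(XY)X^2-3\mathbb E(X^2Y)X-\mathbb E(X^3)Y.$$

b. **Minimax rate:** *Put*
$$\varrho=\min\Bigl\{b,\ \frac1{\sqrt p\,\pi a^4b^2}\Bigr\}.$$
*There is a universal $c_0>0$ such that every estimator $\widetilde\beta$ satisfies*
$$\sup_{\mathcal P(\pi,a,b)}\mathbb P(|\widetilde\beta-\beta_0|\ge c_0\varrho)\ge\tfrac14.$$
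*Conversely, for each $\eta>0$ there is $C_\eta\ge1$ with the following property. If $\sqrt p\,\pi a^4b^3\ge C_\eta$, then*
$$\sup_{\mathcal P(\pi,a,b)}\mathbb P(|\widehat\beta-\beta_0|>C_\eta\varrho)\le\eta.$$
*Otherwise, the constant estimator $0$ has error at most $2C_\eta\varrho$.*

Thus $\beta_0$ can be estimated with vanishing relative error if and only if $p\pi^2a^8b^6\to\infty$. Given a third GWAS of similar precision, and $\kappa_{11}$ of order $\pi a^2$, the MR-Wald estimator has a standard error of order $1/(\sqrt p\,\pi a^2)$ (Tang et al., 2026, Theorem 1). Above the threshold, doing without that GWAS therefore costs a factor $(ab)^{-2}$. Here $ab$ is the size of the outcome $z$-score at a non-null SNP.

**Remark 1.** Sample overlap adds a correlated bivariate normal term to $(U,V)$. This changes only $c_{11}$ in (2), and it keeps $W(\beta_0)$ exchangeable. Theorems 2 and 3(a) therefore remain true without knowledge of the overlap.

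## 4 Pleiotropy

Section 3 allows pleiotropy of any distribution, provided that it is independent of the SNP–exposure effects. We now relax this in three ways.

- **P1. Idiosyncratic pleiotropy:** A1–A4 hold, but up to $\epsilon p$ of the pairs $(X_j,Y_j)$ are then replaced by arbitrary values.
- **P2. Correlated pleiotropy:** In place of A4,
$$(U,V)=(U_0,V_0)+\sum_{l=1}^rw_lH_l,$$
where the $w_l\in\mathbb R^2$ are unknown and $(A,B),U_0,V_0,H_1,\dots,H_r$ are independent with unknown laws.
- **P3. Unrestricted pleiotropy:** In place of A4, $(U,V)$ is independent of $(A,B)$ and has an arbitrary joint law.

### 4.1 Idiosyncratic pleiotropy

The summands of $T$ are bounded, so it suffices to raise the critical value.

**Proposition 2.** *Under P1, the set $\mathcal C_\epsilon=\{b:T(b)\le(40/m)^{1/2}+3\epsilon p/m\}$ covers $\beta_0$ with probability at least $0.95$. If B2 holds and $\beta_0\in I_R$, the expected measure of $\mathcal C_\epsilon\cap I_R$ is $O(p^{-1/2}+\epsilon)$.*

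### 4.2 Correlated pleiotropy

In P2, $H_l$ is the effect of the SNP on the $l$th heritable confounder. Suppose that this confounder contributes $u_lH_l$ to $\gamma^{\mathrm{Tr}}$, $u_l'H_l$ to $\gamma^{\mathrm{Ou}}$ and $q_lH_l$ to $\alpha$. Then $w_l=(u_l,\beta_0u_l'+q_l)$. The pair $(A,B)$ is now the part of the genetic effect that reaches the exposure through no confounder. Every SNP may be invalid, and the confounders may be far stronger than $(A,B)$.

We call a random pair *additive* if it has the law of a finite sum $\sum_lw_lH_l$, with fixed vectors $w_l$ and independent real variables $H_l$. Model P2 says that $(U,V)$ is additive. It includes sample overlap. It also includes confounders whose SNP effects vary between populations by rescaling, by independent additive perturbations, or in any jointly normal way.

To construct an estimator, let
$$\widehat{\mathcal K}(s,t)=\log\Bigl(\frac1p\sum_je^{sX_j+tY_j}\Bigr)+\log\Bigl(\frac1p\sum_je^{-sX_j-tY_j}\Bigr),$$
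$$\widehat F_b(s,t)=\widehat{\mathcal K}(s,t/b)-\widehat{\mathcal K}(t,s/b).$$
At $b=|\beta_0|$, the contribution of $(A,B)$ cancels from the population version of $\widehat F_b$. What remains is a sum of functions of at most $2r+2$ linear forms, and a product of $2r+2$ directional derivatives annihilates it.

Accordingly, let $\mathcal D$ be the set of real homogeneous polynomials of degree $2r+2$ in $(\partial_s,\partial_t)$ whose coefficient vector has unit length. For a power series, put $\|\sum f_{kl}s^kt^l\|^2=\sum f_{kl}^2/(k+l)!$. Define
$$\widehat Q(b)=\min_{D\in\mathcal D}\|D\widehat F_b\|,\qquad\widehat b\in\operatorname*{arg\,min}_{1/R\le b\le R}\widehat Q(b). \tag{5}$$
The quantity $\widehat Q(b)^2$ is the smallest eigenvalue of a Gram matrix of size $2r+3$. Only an upper bound $r$ on the number of confounders is needed.

**Theorem 4 (Correlated pleiotropy).** *Suppose that A1–A3 and P2 hold, and that $(A,B)$ is bounded.*

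a. **Sufficiency:** *Let $(A,B)$ be non-additive. If $\beta_0\ne0$, every representation under P2, with any finite number of confounders, has causal effect $\beta_0$ or $-\beta_0$. If $\beta_0=0$, every such representation with a bounded non-additive pair has causal effect $0$.*

b. **Necessity:** *Let $(A,B)$ be additive. For every real $\beta'$, there is a law of $(U,V)$ with one confounder under which some representation, satisfying P2 and B1, has causal effect $\beta'$.*

c. **Parametric rate:** *Let $(A,B)$ be non-additive, let $\beta_0\in I_R$, and let $\mathbb Ee^{\lambda(|X|+|Y|)}<\infty$ for some $\lambda>0$. Then $\widehat b-|\beta_0|=O_P(p^{-1/2})$.*

A homogeneous pair $(A,A)$ is additive, so part (b) contains the familiar ambiguity between a causal path and a confounder. Parts (a) and (c) show that every non-additive form of exchangeable heterogeneity removes the ambiguity in $|\beta_0|$. They require no separation between the causal slope and the confounders' slopes.

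Non-additivity holds in the usual sparse models. In those models the sign can also be recovered, and identification does not need exchangeability. Let $\mathcal S$ be the set of laws on $\mathbb R^2$ that put mass $1-\pi$ at the origin, with $0<\pi<1/2$, and whose remaining part has a density and a finite exponential moment.

**Proposition 3.** *No law in $\mathcal S$ is additive. Moreover, drop exchangeability, and consider the representations under P2 in which the law of $(A,B)$ lies in $\mathcal S$. Either all of them have causal effect zero, or all of them give the same law of $(A,\beta_0B)$. Hence $\beta_0$, including its sign, is identified in this class under B1 once the single number $\operatorname{Var}(B)/\operatorname{Var}(A)$ is specified.*

### 4.3 Unrestricted pleiotropy

Theorem 4 requires non-additive heterogeneity to be confined to the exposure's own pathway. Some such restriction is needed for point identification. If a confounder contributes a term $(A',\beta'B')$ with $(A',B')$ exchangeable, it can trade roles with $(A,\beta_0B)$. The ambiguity is nevertheless finite.

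**Proposition 4.** *Suppose that $X$ and $Y$ have everywhere finite moment generating functions. Under A1–A3 and P3, only finitely many causal effects in $I_R$ occur in representations with $|A|\le R$ and $\operatorname{Var}(A)\ge1/R$.*

## 5 Examples

The following examples are exact calculations, with $\delta^{\mathrm{Tr}}=\delta^{\mathrm{Ou}}=0$ in the first.

**Point-normal effects.** With probability $\pi\in(0,1)$, let $(A,B)$ be centered normal with common variance $\sigma^2$ and correlation $\rho\in(0,1)$. Otherwise let it be zero. With balanced normal pleiotropy and normal errors, the debiased inverse-variance weighted estimator of Ye et al. (2021) converges to
$$\beta_0\,\mathbb E(AB)/\mathbb E(A^2)=\rho\beta_0.$$
This attenuation is regression to the mean, and it is the same whichever population supplies the exposure. Here $\kappa_{31}=3\pi(1-\pi)\rho\sigma^4>0$, so for $\beta_0\neq0$ the estimator (3) converges to $\beta_0$. The ratio of the two estimators converges to $\rho$. Thus the cross-population correlation is estimable, although the exposure was measured in only one population.

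**Multiplicative heterogeneity with confounding.** Let $(A,B)=(GS_1,GS_2)$. Here $G$ is a bounded nonzero random effect with $\mathbb P(G=0)>1/2$, and $S_1,S_2$ are independent positive multipliers with a common compactly supported density, independent of $G$. The pair is exchangeable and its law lies in $\mathcal S$. Theorem 4(a) and (c) therefore apply with any finite number of confounders. If instead $S_1=S_2=1$, one confounder can destroy identification.

**Exceptional laws.** A mixture of standard bivariate normal laws over the correlation has $\phi(s,t)=e^{-(s^2+t^2)/2}\,\mathbb Ee^{-\rho st}$, and so violates B2. Unlike in Reiersøl's theorem, the exceptional laws need not be jointly normal.

## 6 Discussion

Tang et al. (2026) asked what could replace the exposure GWAS in the outcome population, and how correlated pleiotropy could be handled. Under exchangeable heterogeneity, no replacement is needed. The same two GWAS also identify the magnitude of the effect under finitely many heritable confounders, exactly when the heterogeneity is non-additive.

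These results trade data for an assumption, and they do not contain the three-GWAS model, which needs no symmetry. Exchangeability can fail when the populations have different demographic histories. It also fails when SNPs are selected for significance in only one of them, so the methods are intended for a pruned genome-wide set. Conditions A4 and P2 require independence, which is stronger than zero correlation.

We have not treated dependence between SNPs, and we report no simulations. The rate in Theorem 4(c) holds at each fixed law. Its constant may be large when $r$ is large or the heterogeneity is nearly additive. The minimax rate in that regime remains open.

# Supporting materials

Section S.1 proves the results of Sections 2 and 3. Section S.2 proves those of Section 4.

## S.1 Theoretical details

### S.1.1 Proof of Proposition 1

Let $G,G_1,\dots,G_4$ be independent copies of a bounded nonconstant variable. For either ordering $(b,b')$ of $(\beta,\beta')$, take causal effect $b$ and
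$$A=G+G_1/b,\quad B=G/b+G_2,\quad U=G_3/b',\quad V=b'G_4.$$
Then $A\overset d=B$ and $\operatorname{Cov}(A,B)>0$. The law of
$$(X,Y)=(G+G_1/b+G_3/b',\;G+bG_2+b'G_4)$$
is the same for both orderings. ∎

### S.1.2 Proof of Theorem 1

The exponential moment makes $\phi$ analytic in a complex strip around $\mathbb R^2$. Also $\psi(s,t)=\phi(s,\beta_0t)\phi_U(s)\phi_V(t)$. These facts give (2), so the law of $(X,Y)$ determines every $c_{kl}$.

(a) Under B1, $c_{11}$ determines whether the effect is zero, and its sign. Suppose that $\beta_0\ne0$, and choose $k\ne l$ as in B2. Then $c_{kl}\ne0$. In any representation with effect $\beta'$, we have $c_{lk}/c_{kl}=(\beta')^{k-l}$. Hence $|\beta'|=|\beta_0|$.

(b) If B2 fails, then $\phi(s,t)=\phi_A(s)\phi_A(t)h(st)$ near the origin, for some function $h$. Put $d=\sqrt c$, and take $U\overset d=A/d$ and $V\overset d=d\beta_0B$. Consider the alternative with effect $c\beta_0$, pair $(A,B)/d$, and errors $U'\overset d=A$ and $V'\overset d=\beta_0B$. Near the origin, both characteristic functions equal
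$$h(\beta_0st)\,\phi_A(s)\,\phi_A(\beta_0t)\,\phi_A(s/d)\,\phi_A(d\beta_0t).$$
Both are analytic on $\mathbb R^2$, so they agree everywhere. The same independent sampling errors may be added to both models.

(c) If B2 fails, then $\kappa_{k1}=0$ for all $k\ge2$. Differentiating $\log\phi$ in $t$ at $t=0$ gives
$$\mathbb E\{(B-\mathbb EB)e^{isA}\}=i\kappa_{11}s\,\phi_A(s). \tag{S1}$$
This holds near zero, and therefore for all real $s$. Hence $s\phi_A(s)$ is bounded, $\phi_A$ is square integrable, and $A$ has a density.

If $A$ is bounded, so is $B$, and (S1) holds for all complex $s$. Taking $s=-ix$ with $x>0$ gives $\kappa_{11}x\,\mathbb Ee^{xA}\le C\,\mathbb Ee^{xA}$. This is false for large $x$. ∎

### S.1.3 Proof of Theorem 2

(a) By (4), the $W_j(\beta_0)$ are independent and each is exchangeable. Swapping the coordinates of $W_j$ changes the sign of $h_j$. So, given the unordered pairs of coordinates, $T(\beta_0)$ has the distribution whose quantile is $q(\beta_0)$.

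(b) We have $\|h_j\|^2=2-2\exp(-|W_j-\overline W_j|^2/2)\le2$. Markov's inequality then gives $q(b)\le(40/m)^{1/2}$. Independence gives
$$\mathbb E\Bigl\|\frac1m\sum_jh_j(b)-\mathbb Eh_1(b)\Bigr\|^2\le\frac2m. \tag{S2}$$
Let $\Delta(b)=\|\mathbb Eh_1(b)\|$. We claim that, for some $c>0$,
$$\Delta(b)\ge c\,\bigl||b|-|\beta_0|\bigr|\qquad(b\in I_R). \tag{S3}$$

Put $\Lambda(s,t)=\phi(s,t)/\{\phi_A(s)\phi_A(t)\}$ and $\omega_b(s)=\psi(bs,0)\psi(0,s)$. The characteristic function of $W(b)$ is $\psi(bs,t)\psi(0,s)\psi(bt,0)$. Hence, on a small square $\mathcal Q$ around the origin that does not depend on $b\in I_R$,
$$\mathbb Eh_1(b)(s,t)=\omega_b(s)\omega_b(t)\{\Lambda(bs,\beta_0t)-\Lambda(bt,\beta_0s)\}.$$
On $\mathcal Q$, the functions $\omega_b$ and $\Lambda$ are uniformly close to one. Thus $\Delta(b)\ge c\|\ell_b\|_{L^2(\mathcal Q)}$, where
$$\ell_b(s,t)=\log\Lambda(bs,\beta_0t)-\log\Lambda(bt,\beta_0s).$$

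The function $\ell_b$ is analytic jointly in $(b,s,t)$. For $(k,l)$ as in B2, its coefficient of $s^kt^l$ is a nonzero constant times $b^k\beta_0^l-b^l\beta_0^k$. On $I_R$, this polynomial in $b$ vanishes only if $|b|=|\beta_0|$, and its zeros are simple. So $b\mapsto\ell_b\in L^2(\mathcal Q)$ can vanish only at $\pm\beta_0$, and its derivative is nonzero wherever it vanishes. Compactness gives (S3).

If $\Delta(b)\ge2(40/m)^{1/2}$, then (S2) implies $\mathbb P(b\in\mathcal C)\le8/\{m\Delta(b)^2\}$. Therefore
$$\mathbb P(b\in\mathcal C)\le\min\Bigl\{1,\ \frac{C}{m(|b|-|\beta_0|)^2}\Bigr\}.$$
Integrating over $I_R$ proves (b). ∎

### S.1.4 Proof of Theorem 3

(a) The sample cumulants are polynomials in the sample moments of order at most four. Up to additive constants, the influence functions of $\widehat c_{31}$ and $\widehat c_{13}$ are $J(X,Y)$ and $J(Y,X)$. At $(c_{31},c_{13})=(\kappa_{31}\beta_0,\kappa_{31}\beta_0^3)$, the map in (3) has differential
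$$\frac{dc_{13}-\beta_0^2\,dc_{31}}{2\kappa_{31}\beta_0^2}.$$
The central limit theorem and the delta method give the result.

(b) *Upper bound.* The eighth moments of $X$ and $Y$ are uniformly bounded over the class. By Chebyshev's inequality, with probability at least $1-\eta$, both cumulant errors are at most $Cp^{-1/2}$, where $C$ depends only on $\eta$. Also $|c_{31}|\ge|c_{13}|\ge\pi a^4b^3/16$. So both relative errors are at most $16C/(\sqrt p\,\pi a^4b^3)$.

When this quantity is below $1/2$, the sign of $\widehat\beta$ is correct, and its relative error is at most a constant times the same quantity. This proves the bound for $\widehat\beta$. If $\sqrt p\,\pi a^4b^3<C_\eta$, then $\varrho\ge b/C_\eta$, which proves the bound for the constant estimator.

*Lower bound.* Let $f(x)=1-\pi+\pi\cos x$. For $1\le c\le2$, define
$$\phi^{(c)}(s,t)=f(as)f(at)-\frac{\pi}{4c}\sin(as)\sin(at)+\frac{\pi}{2c^2}(1-\cos as)(1-\cos at).$$
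This is the characteristic function of an exchangeable law on $\{0,\pm a\}^2$, with the following masses.

| Points | Mass of each point |
|---|---|
| $\pm(a,a)$ | $\pi^2/4+\pi/(8c^2)+\pi/(16c)$ |
| $\pm(a,-a)$ | $\pi^2/4+\pi/(8c^2)-\pi/(16c)$ |
| $(\pm a,0)$, $(0,\pm a)$ | $\pi(1-\pi)/2-\pi/(4c^2)$ |
| $(0,0)$ | $(1-\pi)^2+\pi/(2c^2)$ |

All the masses are nonnegative. The marginal characteristic function is $f(as)$ for every $c$. Moreover, $\kappa_{11}=\pi a^2/(4c)$ and $\kappa_{31}=\pi a^4(1-3\pi)/(4c)\ge\pi a^4/16$.

Let $U$ and $\zeta$ be standard normal, and let $B^*$ be an independent copy of $B$. We compare two models.

- Model 0 has pair law $\phi^{(1)}$, effect $b$, and $V=\zeta+cbB^*$.
- Model 1 has pair law $\phi^{(c)}$, effect $cb$, and $V=\zeta+bB^*$.

Both lie in $\mathcal P(\pi,a,b)$. Put $x=abt$. The difference of their characteristic functions is $e^{-(s^2+t^2)/2}g(s,t)$, where
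$$g(s,t)=-\frac\pi4\sin(as)\,g_1(x)+\frac\pi2(1-\cos as)\,g_2(x),$$
$$g_1(x)=\frac{\sin(cx)}cf(x)-\sin(x)f(cx),\qquad g_2(x)=\frac{1-\cos(cx)}{c^2}f(x)-(1-\cos x)f(cx).$$

Both $g_1$ and $g_2$ vanish identically when $c=1$. For every $c$, they vanish to at least third order at $x=0$. Their derivatives in $c$ are entire functions of uniformly bounded exponential type, and also vanish to third order there. Hence $|g_1(x)|+|g_2(x)|\le C(c-1)|x|^3e^{C|x|}$ for complex $x$. It follows that
$$|g(s,t)|\le C\tau e^{C(|s|+|t|)},\qquad\tau=(c-1)\pi a^4b^3.$$
By Cauchy's inequalities, the Taylor coefficients of $g$ satisfy $|g_{kl}|\le\tau C^{k+l+1}/(k!\,l!)$.

Let $p_0$ and $p_1$ be the densities of $(X,Y)$ in the two models, and let $\varphi$ be the standard bivariate normal density. The function $(is)^ke^{-s^2/2}$ is the Fourier transform of the $k$th Hermite polynomial times the normal density. Orthogonality therefore gives
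$$\int\frac{(p_1-p_0)^2}{\varphi}=\sum_{k,l}|g_{kl}|^2k!\,l!\le C\tau^2.$$
Also $p_0\ge\mathbb P(A=B=B^*=0)\varphi\ge\varphi/2$. So the $\chi^2$ divergence for one SNP is at most $C\tau^2$.

Choose $c-1=\min\{1,c_1/(\sqrt p\,\pi a^4b^3)\}$, with $c_1\le1$ a small universal constant. The divergence for $p$ SNPs is then at most $e^{Cp\tau^2}-1\le1$, so the total variation distance is at most $1/2$. The two effects differ by $(c-1)b\ge c_1\varrho$. In at least one of the two models, any estimator therefore errs by at least $c_1\varrho/2$ with probability at least $1/4$. ∎

## S.2 Additional results for pleiotropy

### S.2.1 Proof of Proposition 2

At most $\epsilon p$ triples are altered, so $T(b)$ changes by at most $2\sqrt2\,\epsilon p/m$ for every $b$. For the unaltered data, $\mathbb Eh_1(\beta_0)=0$, and (S2) gives the coverage.

If $b\in\mathcal C_\epsilon$, the unaltered statistic is at most $(40/m)^{1/2}+6\epsilon p/m$. The last step of Section S.1.3, with this threshold, gives the length. ∎

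### S.2.2 A characterization of additive laws

A *form* is a nonzero homogeneous polynomial in $(\partial_s,\partial_t)$ with complex coefficients and positive degree. Put
$$T_c(s,t)=(cs,t/c),\qquad L=s\partial_s-t\partial_t.$$
For a bounded pair $(A,B)$, let $M(s,t)=\mathbb Ee^{sA+tB}$ on $\mathbb C^2$, and let $K=\log M$ on $\mathbb R^2$. The function $K$ is real analytic. Its derivatives of each positive order are bounded, because they are cumulants of exponentially tilted laws with a common bounded support.

We use three standard facts.

- **F1.** If a tempered distribution is supported on the zero set of a polynomial $P$, then multiplication by some power of $P$ annihilates it. This follows from its finite order and Hörmander (1990, Theorem 2.3.3).
- **F2.** (Hadamard) Let $f$ be entire of exponential type with $f(0)=1$. For $n\ge2$, the coefficient of $z^n$ in $\log f$ is the absolutely convergent sum $-n^{-1}\sum\zeta^{-n}$ over the zeros $\zeta$ of $f$, counted with multiplicity.
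- **F3.** The zero set of $M$ is a locally finite union of irreducible curves, each with a multiplicity. Regular points are dense in it, and two irreducible curves that share an open piece coincide (Chirka, 1989).

**Lemma 1.** *A bounded pair $(A,B)$, not necessarily exchangeable, is additive if any one of the following holds.*

(i) *$DK=0$ for some form $D$.*

(ii) *$D(K\circ T_c-K)=0$ for some form $D$ and some real $c\notin\{0,1,-1\}$.*

(iii) *The zero set of $M$ is a union of hyperbolas $\{st=a\}$ and of complex lines that have only finitely many directions.*

(iv) *$D(LK)=0$ for some form $D$.*

*Proof.* **Step 1: the pair is additive if the Fourier transform of $K$ is supported on finitely many lines through the origin.** This includes case (i), since the real zeros of the symbol of $D$ lie on finitely many such lines.

By F1, $\prod_{l=1}^n\partial_{v_l}^NK=0$ for some $N$ and some pairwise nonparallel real vectors $v_l$. We may take $n\ge3$. If $G$ is bounded and $\partial_v^2G=0$, then $\partial_vG=0$. Applying this repeatedly to derivatives of $K$ reduces every exponent to one.

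Put $D_l=\prod_{j\ne l}\partial_{v_j}$. Then $\partial_{v_l}D_lK=0$, so $D_lK$ is invariant under translation along $v_l$.

Tilt the law of $(A,B)$ by $\tau v_l$. The tilted law has cumulant generating function $K(\cdot+\tau v_l)-K(\tau v_l)$. Along a sequence $\tau\to\infty$, these laws converge weakly to a law $\mu_l$ on the supporting line where $z\mapsto v_l\cdot z$ is maximal. Their cumulant generating functions converge, with all derivatives, to that of $\mu_l$, which we call $K_l$.

Translation invariance gives $D_lK_l=D_lK$. Since $\partial_{v_l}K_l$ is constant and $n\ge3$, we also have $D_jK_l=0$ for $j\ne l$. Consequently,
$$D_l\Bigl(K-\sum_jK_j\Bigr)=0\qquad(l=1,\dots,n).$$
Evaluating symbols at vectors orthogonal to the $v_l$ shows that $D_1,\dots,D_n$ are linearly independent. They therefore span all homogeneous operators of order $n-1$. So $K-\sum_jK_j$ is a polynomial. It is Lipschitz and vanishes at the origin, so it is linear. Thus the law of $(A,B)$ is a translate of $\mu_1*\dots*\mu_n$, and is additive.

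**Step 2: case (ii).** Write $T=T_c$. Replacing $T$ by its inverse if necessary, assume that $|c|>1$. Let $\Sigma$ be the union of the two axes and the real zero set of the symbol of $D$. The Fourier transform of $K\circ T-K$ is supported in $\Sigma$.

Let $g$ be a Schwartz function whose Fourier transform has compact support $S$, disjoint from the axes. The Fourier transform of $g\circ T^n$ has support $T^nS$. Since $\det T=1$,
$$T^nS\cap\Sigma=\varnothing\quad\Longrightarrow\quad\int K\cdot(g\circ T^{n-1})=\int K\cdot(g\circ T^n).$$

Suppose that $T^nS$ misses $\Sigma$ for all $n\ge1$. Write $g=\partial_sg_1$ with $g_1$ a Schwartz function, which is possible because $S$ misses the axes. Then $g\circ T^n=c^{-n}\partial_s(g_1\circ T^n)$, and
$$\Bigl|\int Kg\Bigr|=\Bigl|\int K\cdot(g\circ T^n)\Bigr|\le|c|^{-n}\|\partial_sK\|_\infty\|g_1\|_1\longrightarrow0.$$
If $T^nS$ misses $\Sigma$ for all $n\le0$, the same argument with $T^{-1}$ and $\partial_t$ again gives $\int Kg=0$.

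Let $\Theta$ be the finite set of slopes of the lines in $\Sigma$ other than the axes. The map $T$ divides slopes by $c^2$. The two sets $\bigcup_{n\ge1}c^{2n}\Theta$ and $\bigcup_{n\ge0}c^{-2n}\Theta$ are closed in $\mathbb R\setminus\{0\}$. So a point off the axes can belong to the support of the Fourier transform of $K$ only if its slope lies in both sets. Their intersection is finite, and Step 1 applies.

**Step 3: case (iii).** Write the lines as $\{\ell_j=a\}$, for finitely many complex linear forms $\ell_j$. All the constants $a$, for lines and hyperbolas alike, are nonzero because $M(0)=1$. Locally, $M$ is a nonvanishing function times a product of the polynomials $\ell_j-a$ and $st-a$, raised to their multiplicities.

Take $w\in\mathbb C^2$ with $w_1w_2\prod_j\ell_j(w)\ne0$. The zeros of $z\mapsto M(zw)$ are the numbers $a/\ell_j(w)$ and $\pm\{a/(w_1w_2)\}^{1/2}$, with those multiplicities. By F2, for $n\ge2$ the homogeneous part of degree $n$ in the Taylor series of $K$ is
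$$\sum_jC_{jn}\ell_j^n+C_n(st)^{n/2},$$
with constant coefficients and $C_n=0$ for odd $n$.

The last term is invariant under $T_2$. Let $D$ be the product of $\partial_s\partial_t$ and the derivatives along the kernels of all the $\ell_j$ and $\ell_j\circ T_2$. Then $D(K\circ T_2-K)=0$ near the origin, and hence on $\mathbb R^2$. Case (ii) applies.

**Step 4: case (iv).** The meromorphic function $D(LM/M)$ vanishes on $\mathbb R^2$, and hence identically. Factor $D=\prod_{j=1}^d\partial_{v_j}$ with $v_j\in\mathbb C^2$.

Near a regular point of its zero set, $M$ is a nonvanishing function times $g^\mu$, where $\mu\ge1$ and $\nabla g\ne0$. There,
$$D(LM/M)=\frac{\mu(-1)^dd!\,(Lg)\prod_j\partial_{v_j}g}{g^{d+1}}+\frac{\text{a holomorphic function}}{g^d}.$$
So $(Lg)\prod_j\partial_{v_j}g$ vanishes on a small connected piece of the curve $\{g=0\}$. One of its factors must vanish identically on that piece.

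If $\partial_{v_j}g$ vanishes, the piece lies on a line with direction $v_j$. If $Lg$ vanishes, then $st$ is constant on the piece. By F3, every irreducible component is therefore such a line or a hyperbola. It cannot be an axis, because $M(0)=1$. Case (iii) applies. ∎

**Lemma 2.** *Let $(A,B)$ be bounded and non-additive, and let $(A^*,B^*)$ be an independent copy. Then $(A-A^*,B-B^*)$ is non-additive.*

*Proof.* Suppose that the difference is additive. Its independent summands are bounded, because their sum is. So $M(x)M(-x)$ is a finite product of entire functions of linear forms. Its zero set is a union of lines with finitely many directions. The zero set of $M$ consists of some of these lines, by F3. Lemma 1(iii) gives a contradiction. ∎

### S.2.3 Proof of Theorem 4

For continuous functions near the origin, write $f\simeq g$ if $D(f-g)=0$ near the origin for some form $D$, in the sense of distributions. This is an equivalence relation, and it is preserved by invertible linear changes of variables. A function of one linear form is equivalent to zero. Hence so is the logarithm of the characteristic function of any additive pair.

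(a) Let $\beta_0\ne0$ and put $k=\log\phi$ near the origin. Let another representation have effect $\beta'$ and corresponding function $k'$. Then
$$k(s,\beta_0t)\simeq\log\psi(s,t)\simeq k'(s,\beta't).$$
If $\beta'=0$, this gives $k\simeq0$. Otherwise put $c=\beta'/\beta_0$. The symmetry of $k'$ and of $k$ gives
$$k(s,t)\simeq k'(s,ct)=k'(ct,s)\simeq k(ct,s/c)=k(s/c,ct).$$

Near the origin, $k(x)=K(ix)$ for the analytic continuation of $K$. Since forms are homogeneous, the same relations hold for $K$, and they extend to $\mathbb R^2$ by analyticity. The pair is non-additive, so Lemma 1(i) excludes $\beta'=0$, and Lemma 1(ii) forces $|c|=1$.

The assertion for $\beta_0=0$ follows by applying this result to the other representation.

(b) Let $H$ be bounded and nonconstant. Take $(U,V)=(U_0,V_0)+(1,\beta')H$, with all terms independent. Then
$$(X,Y)=(H,\beta'H)+\{(A,\beta_0B)+(U_0,V_0)\}.$$
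The term in braces is additive. This is a representation with the exchangeable pair $(H,H)$ and effect $\beta'$.

(c) Let $\mathcal K$, $F_b$ and $Q$ be the population versions of the quantities used in (5). The function $\mathcal K$ is the cumulant generating function of the difference between two independent SNPs. That difference satisfies P2, with every component replaced by the difference of two independent copies. Each component that enters with a nonzero coefficient has an exponential moment, because their independent sum does.

The differenced pair is bounded, exchangeable and centrally symmetric. It is non-additive by Lemma 2. Changing the sign of its second coordinate preserves these four properties. We may therefore assume that $\beta_0>0$, and we now let $K$ be the cumulant generating function of this pair.

*Separation.* With $c=\beta_0/b$,
$$F_b=G_c+N_b,\qquad G_c(s,t)=K(s,ct)-K(cs,t).$$
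Each confounder contributes two functions of linear forms to $N_b$. The variables $U_0$ and $V_0$ contribute functions of $s$ alone and of $t$ alone. So some $D_b\in\mathcal D$ annihilates $N_b$. In particular, $Q(\beta_0)=0$.

Put $\widetilde G_c=G_c/(c-1)$ for $c\ne1$, and $\widetilde G_1=-LK$. The Taylor coefficients of $\widetilde G_c$ are continuous in $c$. Since $G_c(s,t/c)=K(s,t)-K(cs,t/c)$, Lemma 1(ii) shows that no form annihilates $\widetilde G_c$ when $c>0$ and $c\ne1$. Lemma 1(iv) shows the same when $c=1$.

The set of triples $(c,D,D')$ in $[R^{-2},R^2]\times\mathcal D\times\mathcal D$ is compact. At each triple, some Taylor coefficient of $D'D\widetilde G_c$ is nonzero. By a finite covering, there are $N$ and $\eta>0$ such that, at every triple, some coefficient of degree at most $N$ has modulus at least $\eta$.

Now $D_bDF_b=(c-1)D_bD\widetilde G_c$. The coefficients of degree at most $N$ on the left are bounded by $C\|DF_b\|$, uniformly in $D$ and $b$. Hence
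$$Q(b)\ge\eta'|b-\beta_0|\qquad(1/R\le b\le R) \tag{S4}$$
for some $\eta'>0$.

*Sampling error.* Let $\Psi$ and $\widehat\Psi$ be the true and empirical moment generating functions of $(X,Y)$. Choose a small $\rho>0$ such that $|\Psi-1|\le1/4$ on the complex polydisc $|s|,|t|\le\rho$. Expanding in moments,
$$\mathbb E\sup_{|s|,|t|\le\rho}|\widehat\Psi-\Psi|\le\frac1{\sqrt p}\sum_{k,l}\frac{\rho^{k+l}\{\mathbb E(X^{2k}Y^{2l})\}^{1/2}}{k!\,l!}.$$
The series is finite for $\rho<\lambda/2$, by the exponential moment. Thus $\widehat{\mathcal K}-\mathcal K=O_P(p^{-1/2})$ uniformly on the polydisc.

By Cauchy's inequalities, the coefficients of degree $n$ in $\widehat F_b-F_b$ are $O_P(p^{-1/2})(R/\rho)^n$, uniformly in $n$ and $b$. Applying $D\in\mathcal D$ shifts the degree by $2r+2$ and introduces factors that are polynomial in $n$. The factorial weights in the norm make the resulting series summable. Therefore
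$$\sup_{1/R\le b\le R}|\widehat Q(b)-Q(b)|=O_P(p^{-1/2}).$$
Since $\widehat Q(\widehat b)\le\widehat Q(\beta_0)$ and $Q(\beta_0)=0$, we obtain $Q(\widehat b)=O_P(p^{-1/2})$. Inequality (S4) completes the proof. ∎

### S.2.4 Proof of Proposition 3

Consider a law in $\mathcal S$, and let $\mu$ be its conditional law off the origin. Its log characteristic function is $\log(1-\pi)+\widehat\nu$, where $\widehat\nu$ is the Fourier transform of
$$\nu=\sum_{n\ge1}\frac{(-1)^{n+1}}n\Bigl(\frac\pi{1-\pi}\Bigr)^n\mu^{*n}.$$
Since $\pi<1/2$, this is a finite, absolutely continuous signed measure, and its total variation has an exponential moment. It is nonzero, because the law is not a point mass.

Let $\nu$ and $\nu'$ be two such measures, either of which may also be zero, and suppose that $\widehat\nu\simeq\widehat{\nu'}$. By analyticity, some form annihilates $\widehat\nu-\widehat{\nu'}$ on all of $\mathbb R^2$. So a nonzero polynomial times $\nu-\nu'$ is the zero measure. The zero set of the polynomial has Lebesgue measure zero, and hence $\nu=\nu'$. Taking $\nu'=0$ shows that no law in $\mathcal S$ is additive.

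In a representation with nonzero effect, the law of $(A,\beta_0B)$ lies in $\mathcal S$, and $\log\psi\simeq\widehat\nu$ for its measure $\nu$. In a representation with zero effect, $\log\psi\simeq0$. So all representations have the same $\nu$. When $\nu\ne0$, it determines the characteristic function $\exp\{\widehat\nu-\widehat\nu(0)\}$ of $(A,\beta_0B)$.

The variances of this pair, together with $\operatorname{Var}(B)/\operatorname{Var}(A)$, give $|\beta_0|$. Under B1, its covariance gives the sign. ∎

### S.2.5 Proof of Proposition 4

Suppose that there are such representations with distinct effects $\beta_n\in I_R$. Let $m_n$ be the common moment generating function of $A$ and $B$ in the $n$th representation. Along a subsequence, $\beta_n\to\beta\ne0$ and $m_n\to m$ locally uniformly on $\mathbb C$, where $m$ belongs to a bounded nonconstant variable.

By F2, $m$ has a zero $z$, since otherwise the variance would vanish. Clearly $z\ne0$. By Hurwitz's theorem, $m_n$ has zeros $z_n\to z$.

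In each representation, $U$ and $V$ have entire moment generating functions, because $A$ and $B$ are bounded. Hence $z_n$ is a zero of the moment generating function of $X$. These zeros are isolated, so $z_n=z$ for large $n$. The points $z/\beta_n$ are then distinct zeros of the moment generating function of $Y$, and they converge to $z/\beta$. This is impossible for a nonzero entire function. ∎
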